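\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\title{Obstructions to greedy simplification of real morsifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
V.~Vassiliev asked whether every morsification of a real function singularity can be moved to one with the least possible number of real critical points so that this number never increases on the way. We answer this question in the negative. Namely, we \\
1) show that for large $n$ the singularity $y_1^4+\dots+y_n^4$ has non-minimal morsifications whose number of real critical points cannot be lowered without first being raised by at least $3^n/n^6$; \\
2) prove a similar statement for the sum of any quasihomogeneous singularity with rational coefficients and weights less than $1/2$ and sufficiently many fourth powers; \\
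3) check that for simple singularities the answer is positive.
\end{abstract}

\maketitle

\section{Introduction}

A generic perturbation breaks a degenerate critical point of a real function into Morse critical points, and the number of real ones depends on the perturbation. In the base of a versal deformation this number is locally constant outside the {\em caustic}, the set of functions with a degenerate real critical point. When we cross the caustic at a generic point, two real critical points are either born or die. So one can try to simplify a perturbation greedily, crossing the caustic only in the direction of deaths. V.A.~Vassiliev \cite[Problem 6A]{Vpr} asked whether the least possible number of real critical points can always be reached in this way.

Most of the related work concerns this least number itself. M.~Herman asked whether a topologically trivial critical point can always be removed by a small deformation, and B.~Teissier proposed to approach this question by cancelling critical points inside the miniversal deformation, see \cite{Te}. For functions of two variables such deformations were constructed by S.M.~Gusein-Zade \cite{GZ}; see also \cite{GL} and, on minimal morsifications in two variables, \cite{Pr}. For simple singularities, paths in the base can be controlled by moving the critical values \cite{Lo}, \cite{Vca}, but for other singularities this control is lost, see \cite[\S 1]{Vpr}. We know of no earlier answer to the general question.

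In sections \ref{sbar}--\ref{sreal} we prove that the answer is negative, already for a sum of fourth powers. Moreover, the number of critical points that one is forced to create can be as large as the Milnor number, up to a power of its logarithm. In \S \ref{ssimple} we show that simple singularities provide no such examples.

\subsection{Main definitions}

For the basic facts on versal deformations see \cite{AGV}.

Let $f$ be a real analytic function germ with a critical point of finite Milnor number $\mu$ at the origin, and let $\{f_\lambda\}$ be its versal deformation. We fix a small closed ball $B$ around the origin, consider only small $\lambda$, and count only the real critical points lying in $B$. The function $f_\lambda$ is a {\em morsification} if all these points are Morse. (Requiring the same of the non-real critical points would change nothing below.) Let $\rho(f)$ be the least number of real critical points of a morsification. A path in the base is {\em generic} if it consists of morsifications, except for finitely many instants at which one pair of real critical points is born or dies at a point of type $A_2$.

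\begin{definition} \rm
The singularity $f$ has a {\em barrier of height $b$ at level $N$} if the origin of the base has a neighborhood $U$ with the following property. Arbitrarily close to the origin there is a morsification with exactly $N$ real critical points, such that every generic path in $U$ leading from it to a morsification with fewer than $N$ real critical points contains a morsification with at least $N+b$ real critical points.
\end{definition}

This property is inherited by smaller neighborhoods. It does not depend on the versal deformation, since any of them is equivalent to a miniversal one with some idle parameters added. A barrier of positive height at a level $N>\rho(f)$ gives a negative answer to Vassiliev's question.

\subsection{Singularities with high barriers}

\begin{theorem}
\label{t1}
For all sufficiently large $n$, the singularity $f=y_1^4+\dots+y_n^4$ has a barrier of height $3^n/n^6$ at some level $N>\rho(f)=1$.
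\end{theorem}

Here $\mu=3^n$, so no morsification has more than $3^n$ critical points. Theorem \ref{t1} is the case $r=2$ of the next statement. All our quasihomogeneous polynomials have weight 1 and an isolated critical point in the complex domain.

\begin{theorem}
\label{t2}
Let $\varphi_0$ be a quasihomogeneous polynomial with rational coefficients in $r-2\geq 0$ variables with weights in $(0,\frac12)$, and let $C>3+r(r+3)/4$. Let $f$ be the sum of $\varphi_0$ and the fourth powers of $n$ new variables. If $n$ is sufficiently large, then $f$ has a barrier of height $3^n/n^C$ at some level $N>\rho(f)$.
\end{theorem}

For example, this applies to $z^3+y_1^4+\dots+y_n^4$, which loses all real critical points when a small positive multiple of $z$ is added.

\begin{proposition}
\label{psimple}
Any morsification of a simple singularity $f$ can be joined to one with $\rho(f)$ real critical points by a generic path on which no real critical points are born.
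\end{proposition}

Proposition \ref{psimple} is an easy application of a known technique, and is included for comparison.

\subsection{Locked perturbations}

Let $f$ be a real quasihomogeneous polynomial in at least two variables $y_i$ with weights $w_i\in(0,\frac12)$. Denote by $H$ the span of all monomials of weight less than 1. A {\em lower perturbation} of $f$ is a polynomial $g\in f+H$.

A real critical point $P$ of type $A_2$ will be called a {\em fold}. At a fold of $g$, choose a vector $V_P$ in the kernel of the Hessian so that the third derivative of $g$ along $V_P$ is positive, and put
$$\ell_P(h)=\partial_{V_P}h(P).$$
The sign of $\ell_P(h)$ tells what happens to the fold when a small positive multiple of $h$ is added to $g$: it disappears if $\ell_P(h)>0$, and splits into two real points if $\ell_P(h)<0$. The functional $\ell_P$ vanishes on constants, on $g$, and on the ideal $J(g)\subset\R[y]$ generated by the partial derivatives of $g$. Put
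$$H_0=H\cap(\R+\R g+J(g)).$$

\begin{definition} \rm
A lower perturbation $g$ having at least one fold is {\em $K$-locked}, $K\geq1$, if for every $h\in H\setminus H_0$ the inequality $\ell_P(h)<0$ holds for at least $K$ folds $P$ of $g$.
\end{definition}

\begin{proposition}
\label{pbar}
If $f$ has a $K$-locked lower perturbation with $\nu$ real Morse critical points, then $f$ has a barrier of height $2K$ at some level $N\geq\nu$.
\end{proposition}

\begin{proposition}
\label{plock}
For $\varphi_0$ as in Theorem \ref{t2}, put $s=r(r+3)/2$ and
$$\varphi(u)=u_1^4+u_2^4+\varphi_0(u_3,\dots,u_r),\qquad f=\varphi(u)+x_1^4+\dots+x_m^4.$$
There is $c>0$ such that for all sufficiently large $m$ the polynomial $f$ has a $K$-locked lower perturbation with $K\geq c\,3^m m^{-3-s/2}$ and with at least $c\,3^m m^{-s/2}$ real Morse critical points.
\end{proposition}

Theorem \ref{t2} follows from these two propositions with $m=n-2$. Indeed, $2K\geq 3^n/n^C$ for large $n$. Also, morsifying $\varphi$ and adding a small positive multiple of $\sum x_i^2$ we see that $\rho(f)\leq\mu(\varphi)$, while $N$ tends to infinity with $m$.

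Two of the ideas below are borrowed. Locking by one-sided linear constraints is modeled on the infinitesimal rigidity of tensegrity frameworks; as in \cite{RW}, we first force all inequalities to be equalities and then solve the equations. Producing many degenerate points by adding Chebyshev polynomials (here, of degree 4) in separate variables goes back to S.V.~Chmutov, see \cite{Ch}.

\section{Locked perturbations produce barriers}
\label{sbar}

In this section we prove Proposition \ref{pbar}. The monomials of weight $\geq1$ allow us to remove all folds of $g$ at once. However, in a small neighborhood of the origin of the base they are too weak to compensate a noticeable change of the lower terms.

\subsection{Reduction to the monomial deformation}

Let $e_0=1,e_1,\dots,e_{\mu-1}$ be monomials forming a basis of $\R[y]/J(f)$, and let $d_j$ be their weights. We use the miniversal deformation $f_\lambda=f+\sum\lambda_je_j$ and write $\lambda=(\lambda_0,\lambda',\lambda'')$, where $\lambda'$ consists of the parameters with $0<d_j<1$ and $\lambda''$ of those with $d_j\geq1$. The parameter $\lambda_0$ does not affect critical points. The derivatives of $f$ form a regular sequence and are the leading parts of the derivatives of $g$, so the monomials $e_j$ form a basis of $\R[y]/J(g)$ as well.

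We can assume that $g=f_\gamma$ for some $\gamma=(\gamma_0,\gamma',0)$. Indeed, let $\omega<1$ be the greatest weight for which the quasihomogeneous part of $g$ is not a linear combination of the $e_j$. This part equals $\sum c_je_j+\sum\xi_i\,\partial f/\partial y_i$, where $\xi_i$ has weight $w_i+\omega-1<w_i$. The substitution $y_i\mapsto y_i-\xi_i$ removes the second sum, and apart from this changes only terms of weight less than $\omega$. It is a triangular automorphism of $\R[y]$ preserving $H$, so it preserves the hypotheses of Proposition \ref{pbar}. Finitely many such steps bring $g$ to the required form.

We have $\gamma'\neq0$, because $f$ has no folds. Let $\Sigma$ be the sphere $|\lambda'|=|\gamma'|$ in the space of parameters $\lambda'$.

\begin{lemma}
\label{ltan}
If $(h_j)$ is a non-zero tangent vector of $\Sigma$ at $\gamma'$, then $\sum h_je_j\notin H_0$.
\end{lemma}

\noindent
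{\it Proof.} Modulo $J(g)$ we have
$$g\equiv g-\sum w_iy_i\frac{\partial g}{\partial y_i}=\sum(1-d_j)\gamma_je_j.$$
So if $\sum h_je_j\in H_0$, then $h_j=c(1-d_j)\gamma_j$ for some constant $c$ and all $j$ with $0<d_j<1$. The tangency condition $\sum h_j\gamma_j=0$ then gives $c=0$. \hfill $\Box$

\subsection{Critical points of functions close to $g$}
\label{snear}

The polynomial $g$ has finitely many real critical points $P$. Surround them by small disjoint closed balls $B_P$. Let $\rho_P$ be the number $\rho$ for the germ of $g$ at $P$, and put $N=\sum\rho_P$. We have $\rho_P=1$ for Morse points and $\rho_P=0$ for folds; in particular $N\geq\nu$.

Near each $P$ the family $\{f_\lambda\}$ is equivalent to one induced from a miniversal deformation of the germ of $g$ at $P$. The inducing map $\pi_P$ is defined near $\gamma$, and its differential is the natural map from $\R[y]/J(g)$ to the local algebra of $g$ at $P$. The algebra $\R[y]/J(g)$ maps onto the direct sum of these local algebras, so the maps $\pi_P$ together form a submersion. This implies the following two facts.

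\smallskip
(a) For all $\lambda$ in some open neighborhood $O$ of $\gamma$ and all $P$, if $f_\lambda$ is Morse in $B_P$ then it has at least $\rho_P$ critical points there.

(b) Arbitrarily close to $\gamma$ there are points $\lambda$ such that, for all $P$ simultaneously, $f_\lambda$ is Morse in $B_P$ and has exactly $\rho_P$ critical points there.
\smallskip

Let $P$ be a fold. Choose affine coordinates $(z,\zeta)$ centered at $P$ with $\partial/\partial z=V_P$. Solving the equations $\partial f_\lambda/\partial\zeta=0$ for $\zeta$, we reduce $f_\lambda$ near $P$ to a function $F(z,\lambda)$ of one variable with $F_{zzz}>0$. The minimum $\chi_P(\lambda)$ of $F_z(\cdot,\lambda)$ near $z=0$ is a smooth function of $\lambda$. It vanishes at $\gamma$, and
$$\frac{\partial\chi_P}{\partial\lambda_j}(\gamma)=F_{z\lambda_j}(0,\gamma)=\ell_P(e_j).$$
Shrinking $O$, we get one more fact.

\smallskip
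(c) If $\lambda\in O$, $P$ is a fold and $\chi_P(\lambda)<0$, then $f_\lambda$ has two critical points in $B_P$.
\smallskip

We can assume that $O$ is invariant under all changes of $\lambda_0$. By Lemma \ref{ltan} and compactness, there is $\kappa>0$ such that on every unit tangent vector of $\Sigma$ at $\gamma'$ at least $K$ of the differentials $d\chi_P$ take values less than $-\kappa$. Put
$$\Delta=\{\lambda'\in\Sigma:\ |\lambda'-\gamma'|\leq\delta\}.$$
If $\delta>0$ is small, then by Taylor's formula at least $K$ of the functions $\chi_P$ are negative at each point with $\lambda'\in\partial\Delta$ and $\lambda''=0$. Choosing first $\delta$ and then $\eta>0$ small enough, and using the compactness of $\partial\Delta$, we obtain the last fact that we need.

\smallskip
(d) If $\lambda'\in\Delta$ and $|\lambda''|\leq\eta$, then $\lambda\in O$. If moreover $\lambda'\in\partial\Delta$, then $\chi_P(\lambda)<0$ for at least $K$ folds $P$.

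\subsection{Scaling}

For $\tau>0$ put $\tau\circ y=(\tau^{w_i}y_i)$ and $\lambda^\tau=(\tau^{d_j-1}\lambda_j)$, so that
$$f_{\lambda^\tau}(y)=\tau^{-1}f_\lambda(\tau\circ y).$$
If $\lambda'\neq0$, then there is a unique $\tau=\tau(\lambda)$ with $(\lambda^\tau)'\in\Sigma$. It depends continuously on $\lambda$ and tends to 0 together with $\lambda'$. Write $\hat\lambda=\lambda^{\tau(\lambda)}$.

Choose the neighborhood $U$ of the origin so that for all $\lambda\in U$ with $\lambda'\neq0$ we have $|\lambda''|\leq\eta$, $\tau(\lambda)\leq1$, and $\tau(\lambda)\circ B_P\subset B$ for all $P$. Then $|\hat\lambda''|\leq\eta$, and each critical point of $f_{\hat\lambda}$ in a ball $B_P$ gives a critical point of $f_\lambda$ in $B$ of the same type.

Fix an arbitrarily small $\tau$. The point $\gamma^{1/\tau}$ is then arbitrarily close to the origin, and the real critical points of the corresponding function are the points $\tau\circ P$. By (b), arbitrarily close to $\gamma^{1/\tau}$ there is a morsification with exactly $N$ critical points in $B$. We take it so close that the corresponding point $\hat\lambda'$ lies in the interior of $\Delta$.

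Consider a generic path in $U$ from this morsification to one with fewer than $N$ real critical points. On this path $\lambda'\neq0$, since for $\lambda'=0$ the function $f_\lambda$ has a critical point with zero Hessian matrix at the origin. So $\hat\lambda'$ moves continuously in $\Sigma$. By (a) and (d) it ends outside $\Delta$, and therefore at some instant it lies on $\partial\Delta$. At this instant, and hence at all nearby ones, $\hat\lambda\in O$ and at least $K$ of the numbers $\chi_P(\hat\lambda)$ are negative. By (a) and (c), the morsifications at these nearby instants have at least $N+2K$ real critical points. This proves Proposition \ref{pbar}. \hfill $\Box$

\section{Folds of quadratic perturbations}
\label{squad}

From now until \S \ref{ssimple}, $\varphi$ is the polynomial from Proposition \ref{plock}. Let $\mathcal P$ be the $s$-dimensional space of polynomials of degree $\leq2$ in $u$, taken modulo constants. For $Q\in\mathcal P$ put $G_Q=\varphi+Q$; this function is defined up to a constant. Let $\Omega\subset\R^r$ be the cube $\{|u_j|<\frac12,\ j=1,\dots,r\}$.

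\begin{definition} \rm
A {\em test} is a triple $t=(Q,p,v)\in\mathcal P\times\Omega\times\R^r$ such that $p$ is a fold of $G_Q$, the vector $v$ spans the kernel of the Hessian there, and $\partial_v^3\varphi(p)>0$.
\end{definition}

To obtain all tests, choose $p\in\Omega$ and $v$ with $\partial_v^3\varphi(p)>0$, and put
\begin{equation}
\label{etest}
Q=\sigma(u-p)-T_p.
\end{equation}
Here $T_p$ is the Taylor polynomial of $\varphi$ of order 2 at $p$, and $\sigma$ is any quadratic form with kernel $\R v$. Since $\varphi$ has rational coefficients, the tests with rational $Q$ are dense among all tests: we can approximate $p$, $v$ and $\sigma$ by rational ones.

If $X$ is a polynomial vector field, then for any test
\begin{equation}
\label{etriv}
(XG_Q)(p)=0,\qquad \partial_v(XG_Q)(p)=0,\qquad \partial_vG_Q(p)=0.
\end{equation}
The next two lemmas are converses of this observation.

\subsection{Inequalities}

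\begin{lemma}
\label{lA}
Let $\xi:\mathcal P\to\R[u]$ be an affine map such that $\partial_v\xi(Q)(p)\geq0$ for all tests $(Q,p,v)$. Then there are a polynomial vector field $X$ and a number $c$ such that the polynomial $\xi(Q)-XG_Q-cG_Q$ is constant for every $Q$.
\end{lemma}

\noindent
{\it Proof.} Let $L$ be the linear part of $\xi$. Fix $p\in\Omega$ and $v$ with $\partial_v^3\varphi(p)>0$. By (\ref{etest}) and continuity, $\partial_v\xi(Q)(p)$ is a non-negative affine function on the vector space of forms $\sigma$ whose kernel contains $v$. Hence it is constant. Taking $\sigma=l^2$, where $l$ is a linear form with $l(v)=0$, we get
\begin{equation}
\label{eL}
\partial_vL(l^2)(p)=2l(p)\,\partial_vL(l)(p).
\end{equation}
We can replace $v$ by $-v$, and the pairs $(p,v)$ with $\partial_v^3\varphi(p)\neq0$ are dense. So (\ref{eL}) holds whenever $l(v)=0$, for all $p\in\Omega$ and hence for all $p$.

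Define a vector field $Y$ by $Yu_j=L(u_j)$. The operator $Y$ also satisfies (\ref{eL}), and $L'=L-Y$ vanishes on linear forms. Therefore $L'(l^2)$ is constant in the directions of $\ker l$, that is,
$$L'(l^2)=\sum_kc_k(l)\,l^k\qquad\mbox{for } l=\sum l_ju_j\neq0.$$
The coefficients of $u_1^k$ and $u_2^k$ in $L'(l^2)$ are quadratic forms in $l$, namely $a(l)=c_k(l)l_1^k$ and $b(l)=c_k(l)l_2^k$. Since $a\,l_2^k=b\,l_1^k$, the form $a$ is divisible by $l_1^k$. Thus $c_k=0$ for $k\geq3$, the coefficient $c_2$ is constant, and $c_1(l)=2l(e)$ for some fixed vector $e$.

Let $E=\sum u_j\,\partial/\partial u_j$. Modulo constants, the operators $L'$ and $c_2(E-1)+\partial_e$ agree on linear forms and on their squares, hence on all of $\mathcal P$. So $L(Q)=XQ+cQ$ modulo constants, where $X=Y+c_2E+\partial_e$ and $c=-c_2$.

It remains to show that $R=\xi(0)-X\varphi-c\varphi$ is constant. By (\ref{etriv}), for $p\in\Omega$ the inequality $\partial_v^3\varphi(p)>0$ implies $\partial_vR(p)\geq0$. Consequently,
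\begin{equation}
\label{eker}
\mbox{if } dR(p)\neq0 \mbox{ and } \partial_vR(p)=0, \mbox{ then } \partial_v^3\varphi(p)=0.
\end{equation}
Indeed, otherwise a vector close to $v$ or to $-v$ would violate the previous implication. Put $R_j=\partial R/\partial u_j$ and apply (\ref{eker}) to $v=(R_2(p),-R_1(p),0,\dots,0)$. We obtain the identity
$$u_1R_2^3=u_2R_1^3.$$
If its sides were non-zero, then their orders of vanishing along $\{u_1=0\}$ would be different modulo 3. So $R_1=R_2=0$. Now apply (\ref{eker}) to $v=(1,0,\dots,0)$, for which $\partial_v^3\varphi=24u_1$. It shows that $dR=0$ at all points of $\Omega$ with $u_1\neq0$, hence everywhere. \hfill $\Box$

\subsection{Equations}

\begin{lemma}
\label{lB}
Let $W\in\R[u]$ be non-constant and positive on $\Omega$. Let $\xi:\mathcal P\to\R[u]$ be an affine map such that $\partial_v\bigl(\sqrt W\,\xi(Q)\bigr)(p)=0$ for all tests. Then there is a polynomial vector field $X$ such that $\xi(Q)=XG_Q$ for every $Q$. In particular, if $\xi$ does not depend on $Q$, then $\xi=0$.
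\end{lemma}

\noindent
{\it Proof.} Let $L$ be the linear part of $\xi$. Take an affine hyperplane $\Pi=\{l=b\}$ meeting $\Omega$, and put $Z=L\bigl((l-b)^2\bigr)$. The argument that gave (\ref{eL}) shows that $\partial_v(\sqrt W Z)(p)=0$ for all $p\in\Pi\cap\Omega$ and all $v$ parallel to $\Pi$. So the polynomial $WZ^2$ is constant on $\Pi$. If $W$ is not constant on $\Pi$, this forces $Z=0$ on $\Pi$. As $r\geq2$, this happens for a non-empty open set of hyperplanes. Hence $L(l^2)(p)=2l(p)L(l)(p)$ on an open set of pairs $(l,p)$, and so identically. This means that $L(Q)=XQ$, where $Xu_j=L(u_j)$.

Put $R=\xi(0)-X\varphi$. By (\ref{etriv}), $\partial_v(\sqrt WR)(p)=0$ for all tests, so $\sqrt WR$ is constant on $\Omega$. Then $WR^2$ is a constant polynomial, whence $R=0$. Finally, if $L=0$ then $X=0$. \hfill $\Box$

\subsection{Finitely many tests suffice}

Denote by $A_1,\dots,A_s$ the affine functions
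$$1+u_j,\quad 1-u_j\quad(1\leq j\leq r),\qquad 1+u_i+u_j\quad(1\leq i<j\leq r).$$
They are positive on $\Omega$, and their squares form a basis of $\mathcal P$. Fix a number $d$ greater than the degrees of all monomials in $u$ of weight less than 1. Let $\Xi$ be the finite-dimensional space of affine maps from $\mathcal P$ to the polynomials in $u$ of degree $\leq d$.

\begin{lemma}
\label{lfin}
There is a finite set $\mathcal T$ of tests with rational $Q$ such that Lemmas \ref{lA} and \ref{lB} remain true when their hypotheses are imposed only for tests from $\mathcal T$, provided that $\xi\in\Xi$ and $W$ is a product of one to five functions $A_a$ $($repetitions are allowed$)$.
\end{lemma}

\noindent
{\it Proof.} The maps satisfying the conclusion of Lemma \ref{lA} form a subspace $\Xi_0\subset\Xi$. By (\ref{etriv}), each test defines a linear functional $\xi\mapsto\partial_v\xi(Q)(p)$ on $\Xi/\Xi_0$. By Lemma \ref{lA} and density, at every point of the unit sphere of $\Xi/\Xi_0$ the functional of some test with rational $Q$ is negative. By compactness, finitely many such tests serve all points of the sphere. The same argument, with ``non-zero'' in place of ``negative'', applies to Lemma \ref{lB} for each of the finitely many $W$. Take the union of the resulting sets of tests. \hfill $\Box$

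\section{Realization of locked perturbations}
\label{sreal}

Here we prove Proposition \ref{plock}. Each variable $x_i$ will serve as a switch with three positions, and the positions of all switches will select one of the functions $G_Q$. The set $\mathcal T$ is fixed and does not depend on $m$.

\subsection{The perturbation and its folds}

For $Q\in\mathcal P$ write $Q=\sum\kappa_a(Q)A_a^2$. Choose a positive integer $D$ such that the numbers $D^2\kappa_a(Q)$ are integers for all tests $(Q,p,v)\in\mathcal T$. Divide the indices $1,\dots,m$ into $s$ groups whose sizes $M_1,\dots,M_s$ differ by at most 1, and let $a(i)$ be the number of the group containing $i$. Put $k_a^0=\lfloor2M_a/3\rfloor$ and
\begin{equation}
\label{eg}
g=\varphi(u)+\frac1{D^2}\sum_{a=1}^sk_a^0A_a(u)^2+\sum_{i=1}^m\left(x_i^4-\frac2DA_{a(i)}(u)\,x_i^2\right).
\end{equation}
This is a lower perturbation of $f$, because the weights of all $u_j$ are less than $\frac12$.

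Over $\Omega$, the equations $\partial g/\partial x_i=0$ define $3^m$ disjoint {\em sheets}
$$x_i=\varepsilon_i\sqrt{A_{a(i)}(u)/D},\qquad\varepsilon\in\{-1,0,1\}^m.$$
The restriction of a polynomial $h(u,x)$ to a sheet, considered as a function of $u$, is denoted by $h_\varepsilon$. If $X$ is a vector field in the variables $u$, then $(Xg)_\varepsilon=X(g_\varepsilon)$, since the derivatives $\partial g/\partial x_i$ vanish on the sheet.

\begin{lemma}
\label{lideal}
A polynomial vanishing on all sheets belongs to $J(g)$.
\end{lemma}

\noindent
{\it Proof.} Modulo the polynomials $\partial g/\partial x_i=4x_i(x_i^2-A_{a(i)}/D)$, we can assume that it has degree $\leq2$ in each $x_i$. For each $u\in\Omega$ it vanishes on a product of three-point sets, so it is zero. \hfill $\Box$ \medskip

Let $k_a(\varepsilon)$ be the number of non-zero $\varepsilon_i$ in the $a$-th group. By (\ref{eg}), up to a constant we have
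\begin{equation}
\label{esheet}
g_\varepsilon=G_{Q(\varepsilon)},\qquad\mbox{where}\quad k_a(\varepsilon)=k_a^0-D^2\kappa_a\bigl(Q(\varepsilon)\bigr).
\end{equation}
For $t=(Q,p,v)\in\mathcal T$ put $k_a(t)=k_a^0-D^2\kappa_a(Q)$. These integers stay within a bounded distance of $2M_a/3$, so for large $m$
\begin{equation}
\label{erange}
4\leq k_a(t)\leq M_a-1.
\end{equation}
Let $E_t$ be the set of all $\varepsilon$ with $Q(\varepsilon)=Q$. By Stirling's formula,
\begin{equation}
\label{ecount}
|E_t|=\prod_{a=1}^s\binom{M_a}{k_a(t)}2^{k_a(t)}\geq c_0\,3^mm^{-s/2},
\end{equation}
where $c_0>0$ does not depend on $m$.

The Hessian of $g$ with respect to $x$ is non-degenerate on all sheets. By the splitting lemma, for every $\varepsilon\in E_t$ the point of the sheet $\varepsilon$ lying over $p$ is a fold of $g$. The tangent vector of the sheet lying over $v$ can be taken as $V_P$, so the functional of this fold is
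$$\ell_{t,\varepsilon}(h)=\partial_vh_\varepsilon(p).$$

Consider also the sheets with $k_a(\varepsilon)=k_a^0-1$ for the $2r$ functions $A_a=1\pm u_j$, and $k_a(\varepsilon)=k_a^0$ for the others. On them $g_\varepsilon=\varphi+2|u|^2/D^2+\mbox{const}$, which has a Morse critical point at $u=0$. Counting these sheets as in (\ref{ecount}), we obtain the number of Morse points claimed in Proposition \ref{plock}.

\subsection{The perturbation is locked}

Let $\Gamma$ be the group generated by sign changes of the variables $x_i$ and by their permutations within each of the $s$ groups. It preserves $g$, $H$ and $H_0$, and acts transitively on each set $E_t$. For $\theta\in\Gamma$ we have
\begin{equation}
\label{eequi}
\ell_{t,\varepsilon}(h\circ\theta)=\ell_{t,\theta\varepsilon}(h).
\end{equation}

\begin{lemma}
\label{lmain}
If $h\in H$ and $\ell_{t,\varepsilon}(h)\geq0$ for all $t\in\mathcal T$ and $\varepsilon\in E_t$, then $h\in H_0$.
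\end{lemma}

\noindent
{\it Proof.} Note that $h$ has degree at most 3 in $x$.

{\it Step 1: the average.} The average of $h$ over $\Gamma$ has the form
$$\bar h=\psi(u)+\sum_i\alpha_{a(i)}(u)\,x_i^2,$$
so that $\bar h_\varepsilon=\psi+D^{-1}\sum_ak_a(\varepsilon)\alpha_aA_a$. By (\ref{esheet}) there is $\xi\in\Xi$ such that $\bar h_\varepsilon=\xi(Q(\varepsilon))$ for all $\varepsilon$. By (\ref{eequi}) all numbers $\ell_{t,\varepsilon}(\bar h)$ are non-negative. So Lemmas \ref{lA} and \ref{lfin} give $X$ and $c$ such that $\bar h-Xg-cg$ is constant on each sheet.

In this polynomial replace each $x_i^4$ by $A_{a(i)}x_i^2/D$. This changes neither its class modulo $J(g)$ nor its restrictions to the sheets, and gives a polynomial of the form $\tilde\psi(u)+\sum\tilde\alpha_i(u)x_i^2$. The sheet $\varepsilon=0$ shows that $\tilde\psi$ is constant. A sheet with only one non-zero $\varepsilon_i$ then shows that $\tilde\alpha_iA_{a(i)}$ is constant, so $\tilde\alpha_i=0$. Hence $\bar h\in H_0$.

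In particular $\ell_{t,\varepsilon}(\bar h)=0$. By (\ref{eequi}) this number is the mean of the non-negative numbers $\ell_{t,\varepsilon'}(h)$, $\varepsilon'\in E_t$. Therefore all functionals $\ell_{t,\varepsilon}$ vanish on $h$.

{\it Step 2: exchanging two indices.} For $I\subset\{1,\dots,m\}$ let $h^I$ be the part of $h$ which is odd in the variables $x_i$, $i\in I$, and even in the other $x_i$. It is a linear combination of the polynomials $h\circ\theta$, so all $\ell_{t,\varepsilon}$ vanish on it. It suffices to prove that each $h^I$ lies in $H_0$. Only sets with $|I|\leq3$ occur, and
$$h^I=x^I\Bigl(q(u)+\sum_j\beta_j(u)\,x_j^2\Bigr),\qquad x^I=\prod_{i\in I}x_i.$$
We can assume that $\beta_i=0$ for $i\in I$. This is automatic unless $I=\{i\}$, and in that case we subtract $\frac14\beta_i\,\partial g/\partial x_i\in H_0$.

Put $W_I=\prod_{i\in I}A_{a(i)}$. On a sheet with $\varepsilon_i=1$ for all $i\in I$ we have
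\begin{equation}
\label{eodd}
h^I_\varepsilon=D^{-|I|/2}\sqrt{W_I}\,\Bigl(q+\frac1D\sum_{j:\ \varepsilon_j\neq0}\beta_jA_{a(j)}\Bigr).
\end{equation}
Let $j,j'\notin I$ be two indices from the $a$-th group. By (\ref{erange}), each set $E_t$ contains a vector $\varepsilon$ equal to 1 on $I\cup\{j\}$ and to 0 at $j'$. Exchanging $\varepsilon_j$ and $\varepsilon_{j'}$ gives another vector from $E_t$. Subtracting the two equations $\ell_{t,\varepsilon}(h^I)=0$, we get
$$\partial_v\Bigl(\sqrt{W_IA_a^2}\,(\beta_j-\beta_{j'})\Bigr)(p)=0\qquad\mbox{for all }(Q,p,v)\in\mathcal T.$$
By Lemmas \ref{lB} and \ref{lfin}, $\beta_j=\beta_{j'}$.

For $I=\varnothing$ this means that $h^I$ is $\Gamma$-invariant. The other parts of $h$ have zero average, so $h^\varnothing=\bar h\in H_0$.

{\it Step 3: the odd parts.} Let $I\neq\varnothing$. By Step 2, if $\varepsilon_i\neq0$ for all $i\in I$, then the bracket in (\ref{eodd}) is an affine function of the numbers $k_a(\varepsilon)$. So it equals $\xi(Q(\varepsilon))$ for some $\xi\in\Xi$. Each set $E_t$ contains a vector equal to 1 on $I$, so Lemmas \ref{lB} and \ref{lfin} apply with $W=W_I$ and give $\xi(Q)=XG_Q$ for some $X$. Thus the polynomial $q+\sum\beta_jx_j^2-Xg$ vanishes on all sheets with $\varepsilon_i\neq0$ for all $i\in I$. On the remaining sheets $x^I=0$. By Lemma \ref{lideal}, $h^I-x^IXg\in J(g)$, and hence $h^I\in H\cap J(g)\subset H_0$. \hfill $\Box$

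\subsection{Estimate of $K$}

Lemma \ref{lmain} means that the convex cone generated by the functionals $\ell_{t,\varepsilon}$ is the entire space dual to $H/H_0$. By a theorem of Steinitz (see \cite{Da}), if finitely many vectors generate $\R^k$ as a convex cone, then at most $2k$ of them already do. So there is a list of at most $2\dim H$ pairs $(t,\varepsilon)$ such that on each element of $H\setminus H_0$ one of the corresponding functionals is negative.

Let $h\in H\setminus H_0$. Then $h\circ\theta\in H\setminus H_0$ for all $\theta\in\Gamma$. By (\ref{eequi}), some pair $(t,\varepsilon)$ from the list satisfies $\ell_{t,\theta\varepsilon}(h)<0$ for at least $|\Gamma|/(2\dim H)$ elements $\theta$. Since $\Gamma$ is transitive on $E_t$, at least $|E_t|/(2\dim H)$ different folds $P$ satisfy $\ell_P(h)<0$. As $\dim H=O(m^3)$, inequality (\ref{ecount}) gives the required estimate of $K$. This proves Proposition \ref{plock}, and with it Theorems \ref{t1} and \ref{t2}. \hfill $\Box$ \medskip

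\noindent
{\bf Remark.} The set $\mathcal T$ was obtained by compactness, so the proof does not name the first $n$ for which Theorem \ref{t1} holds. In particular, it leaves open whether barriers of positive height at levels $N>\rho(f)$ exist for functions of two or three variables.

\section{Simple singularities}
\label{ssimple}

In this section we prove Proposition \ref{psimple}. Take a simple singularity $f$ in its quasihomogeneous normal form, with its monomial miniversal deformation. All monomials of this deformation have weight less than 1, so scaling contracts any compact subset of $\R^\mu$ to the origin without changing the types of critical points. We can therefore work with all $\lambda\in\R^\mu$ and count all real critical points of $f_\lambda$.

Consider the map sending $\lambda\in{\mathbb C}^\mu$ to the monic polynomial of degree $\mu$ whose roots are the critical values of $f_\lambda$. By Looijenga's theorem \cite{Lo} this map is proper, and is a covering over the polynomials with distinct roots. We use it to collide real critical values, as is done in \cite[\S\S 3, 4]{Vca}.

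Let $f_\lambda$ be a morsification with $N>\rho(f)$ real critical points. By induction, it suffices to find a generic path from it whose first surgery is a death. We can assume that its $\mu$ complex critical values are distinct; then the real ones are exactly the values at the real critical points. Multiply these $N$ values by $1-\tau$, $\tau\in[0,1)$, and keep the others fixed. This motion lifts to a path $\lambda(\tau)$ of morsifications, which is real by the uniqueness of lifting. By properness the path has a limit point $\lambda_*$ as $\tau\to1$. The function $f_{\lambda_*}$ has $\mu-N$ non-real critical points with non-real values. Its other critical points are real, have total multiplicity $N$, and lie on the zero level.

Suppose that all of them are Morse. For small $\delta>0$ and much smaller $\lambda$, the homology of the pair
$$\bigl(B\cap f_\lambda^{-1}([-\delta,\delta]),\ B\cap f_\lambda^{-1}(-\delta)\bigr)$$
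does not depend on $\lambda$. By Morse theory its rank does not exceed the number of real critical points of any morsification, with equality if these points lie on one level. Applying this to a rescaling of $f_{\lambda_*}$ we get $N\leq\rho(f)$, a contradiction.

So $f_{\lambda_*}$ has a degenerate real critical point. Such a point can be perturbed to a function with a fold, and then to one with a pair of non-real critical points. As in \S \ref{snear}, these perturbations occur in our family. Hence a small ball around $\lambda_*$ contains morsifications with fewer than $N$ real critical points. It contains none with more than $N$, because the $\mu-N$ non-real points persist. Join a point $\lambda(\tau)$ of this ball to a morsification with fewer than $N$ real critical points by a generic path inside the ball. The first surgery on this path is a death. \hfill $\Box$

\begin{thebibliography}{99}

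\bibitem{AGV} V.I.~Arnold, S.M.~Gusein-Zade, A.N.~Varchenko, {\it Singularities of differentiable maps}, Vol.~I, Birkh\"auser, Boston, 1985.

\bibitem{Ch} S.V.~Chmutov, {\it Examples of projective surfaces with many singularities}, J. Algebraic Geom. 1 (1992), 191--196.

\bibitem{Da} C.~Davis, {\it Theory of positive linear dependence}, Amer. J. Math. 76 (1954), 733--746.

\bibitem{GL} J.A.~Gonz\'alez-Ram\'{\i}rez, I.~Luengo, {\it Deformations of functions without real critical points}, Comm. Algebra 31 (2003), 4255--4266.

\bibitem{GZ} S.M.~Gusein-Zade, {\it On the existence of deformations without critical points (the Teissier problem for functions of two variables)}, Funct. Anal. Appl. 31:1 (1997), 58--60.

\bibitem{Lo} E.~Looijenga, {\it The complement of the bifurcation variety of a simple singularity}, Invent. Math. 23 (1974), 105--116.

\bibitem{Pr} I.A.~Proskurnin, {\it Minimal morsifications for functions of two real variables} (in Russian), Chebyshevskii Sb. 21:1 (2020), 381--387.

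\bibitem{RW} B.~Roth, W.~Whiteley, {\it Tensegrity frameworks}, Trans. Amer. Math. Soc. 265 (1981), 419--446.

\bibitem{Te} B.~Teissier, {\it Some ideas in need of clarification in resolution of singularities and the geometry of discriminants}, arXiv:2311.12456.

\bibitem{Vpr} V.A.~Vassiliev, {\it A few problems on monodromy and discriminants}, Arnold Math. J. 1 (2015), 201--209; arXiv:1504.01997.

\bibitem{Vca} V.A.~Vassiliev, {\it Complements of caustics of real function singularities}, arXiv:2304.09824.

\end{thebibliography}

\end{document}
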